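\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\def\E{\mathbb E}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\ch{\operatorname{ch}}
\def\mult{\operatorname{mult}}
\def\hr{\mathfrak h^*_{\R}}
\def\ho{\mathring{\mathfrak h}^*_{\R}}
\def\hb{\bar{\mathfrak h}^*_{\R}}

\begin{document}

\title[Tensor products and Brownian motion in an affine Weyl chamber]{Tensor products
and Brownian motion in an affine Weyl chamber: a short proof of Defosseux's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tensoring repeatedly by an integrable highest weight module of an affine Lie algebra
defines a Markov chain on the dominant weights. Defosseux proved that, when the
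characters are specialized at $\rho/n$, the rescaled chain converges to a space-time
Brownian motion conditioned to stay in the Weyl chamber. We give a short proof, the same
for all affine types, which yields convergence in the Skorokhod topology. It uses no
reflection principle, no modular transformation or Poisson summation, and no path model.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{D2}, M. Defosseux obtained a conditioned space-time Brownian motion as a scaling
limit in the representation theory of an arbitrary affine Lie algebra $\mathfrak g$. The
aim of this note is to give a simpler proof of her theorem. Here is the setting. Let
$\rho$ be the Weyl vector of $\mathfrak g$, and fix a dominant weight $\omega$ whose level
is the dual Coxeter number $h^\vee$. For a dominant weight $\lambda$, let $\ch_\lambda$ be
the character of the irreducible module $V(\lambda)$, and let $M_\lambda(\beta)$ be the
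multiplicity of $V(\beta)$ in $V(\lambda)\otimes V(\omega)$. For each $n\ge1$,
\begin{equation}\label{kernel}
Q_n(\lambda,\beta)=
\frac{\ch_\beta(\rho/n)}{\ch_\lambda(\rho/n)\,\ch_\omega(\rho/n)}\,M_\lambda(\beta)
\end{equation}
is a Markov kernel on the dominant weights. Run the chain for $[nt]$ steps, divide it by
$n$ and discard the coordinate along the null root. The theorem, stated below as
Theorem~\ref{main}, says that if the rescaled starting points converge to an interior
point of the Weyl chamber, then the limit is a space-time Brownian motion with drift
$\rho$, conditioned never to leave the chamber.

Kernels of this kind were studied for Kac--Moody algebras by C. Lecouvey, E. Lesigne and
M. Peign\'e \cite{LLP}, who identify the chain with a conditioned random Littelmann path.
A first scaling limit, for $\hat{\mathfrak{sl}_2}$ and without drift, was obtained in
\cite{D1} with theta functions and Poisson summation. The proof of \cite{D2} derives a
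central limit theorem for an underlying random walk from the modular transformation laws
of the characters, of which there are two according to the type of $\mathfrak g$. It then
establishes two reflection principles, one discrete and one continuous, and passes to the
limit in an infinite alternating sum. Later versions in type $A$, which start from the
origin and are not considered here, appear in \cite{D3,DH}. They concern the
finite-dimensional distributions of the chain, and rest on a Poisson summation formula and
on the method of \cite{D2}.

Our proof is based on two observations. The first is that an inequality is enough. A
tensor product multiplicity is at most a weight multiplicity, so the law of the chain is
bounded above by the law of a killed random walk with an explicit weight. In the limit
this upper bound has total mass one, and it is therefore attained. No transition
probability has to be computed. The second is that, by the Weyl group invariance of
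$\ch_\omega$, a step of the walk has \emph{exactly} the same exponential moments as a
Brownian increment at all points of a lattice. Taylor's formula then gives the central
limit theorem. The remaining ingredient is the probability that the Brownian motion stays
in the chamber. This formula is due to Defosseux, and we include a proof.

Section~\ref{background} collects the facts about affine Lie algebras that we use.
Section~\ref{chains} compares the Markov chain with the random walk, and
Section~\ref{walk} gives the scaling limit of the walk. The conditioned Brownian motion is
defined in Section~\ref{brownian}, and the theorem is proved in Section~\ref{limit}.

\section{Background on affine Lie algebras}\label{background}

Let $\mathfrak g$ be an affine Lie algebra, twisted or not. We follow the conventions of
\cite{Kac}, where all the statements of the first two subsections can be found.

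\subsection{Roots and Weyl group}
See \cite[Chapter 6]{Kac}. Let $\alpha_0,\dots,\alpha_l$ be the simple roots, $e_i,f_i$
the Chevalley generators and $\Delta_+$ the set of positive roots. The null root $\delta$
is a combination of all the $\alpha_i$ with positive coefficients. The real dual of the
Cartan subalgebra is
\[
\hr=\R\Lambda_0\oplus\ho\oplus\R\delta,
\]
where $\ho$ is a Euclidean space spanned by $\alpha_1,\dots,\alpha_l$. The invariant form
$(\cdot|\cdot)$ is given by $(y|y)=2ab+|z|^2$ for $y=a\Lambda_0+z+b\delta$. For such a $y$
we write
\[
\bar y=a\Lambda_0+z\in\hb:=\R\Lambda_0\oplus\ho,\qquad \bar{\bar y}=z,
\]
and we call $a=(y|\delta)$ the level of $y$. Roots have level zero. The Weyl chamber is
\[
\mathcal C=\{y\in\hr:\ (y|\alpha_i)\ge0,\ i=0,\dots,l\}.
\]
Its interior points have positive level. One of them is the Weyl vector
$\rho=h^\vee\Lambda_0+\bar{\bar\rho}$.

The Weyl group $W$ preserves the form and the level. Each $w\in W$ is uniquely a product
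$t_\alpha w'$, where $w'$ belongs to a finite subgroup $\mathring W$, which fixes
$\Lambda_0$ and preserves $\ho$, and $\alpha$ belongs to a lattice $M\subset\ho$ of rank
$l$. The element $t_\alpha\in W$ satisfies $t_\alpha(y)\equiv y+(y|\delta)\alpha$ modulo
$\R\delta$.

\subsection{Weights, modules, characters}
See \cite[Chapter 10 and \S11.10]{Kac}. Let $P_+\subset\mathcal C$ be the set of dominant
integral weights in $\hr$. Complex multiples of $\delta$ could be allowed as well. Adding
one to a highest weight only tensors the module by a one-dimensional module, and has no
effect on the projected processes studied below.

For $\lambda\in P_+$, the module $V(\lambda)$ is spanned by the vectors
$f_{i_1}\cdots f_{i_r}v_\lambda$, $r\ge0$, where $v_\lambda$ is a highest weight vector.
In particular all its weights have the level of $\lambda$. The weight multiplicities
$m_\lambda(\beta)=\dim V(\lambda)_\beta$ are $W$-invariant. For $y$ of positive level,
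the series
\[
\ch_\lambda(y)=\sum_\beta m_\lambda(\beta)e^{(\beta|y)}
\qquad\text{and}\qquad
\sum_{\alpha\in\Delta_+}\mult(\alpha)e^{-(\alpha|y)}
\]
converge, and the Weyl--Kac formula reads
\begin{equation}\label{weylkac}
\ch_\lambda(y)\prod_{\alpha\in\Delta_+}\bigl(1-e^{-(\alpha|y)}\bigr)^{\mult(\alpha)}
=\sum_{w\in W}\det(w)\,e^{(w(\lambda+\rho)-\rho|y)}.
\end{equation}
Finally, for $\lambda,\omega\in P_+$, the tensor product $V(\lambda)\otimes V(\omega)$ is
a direct sum of modules $V(\beta)$, $\beta\in P_+$, with finite multiplicities
$M_\lambda(\beta)$.

\subsection{A theta function}
For $w\in W$ and $y\in\hr$, put $g_w(y)=e^{(y|w\rho-\rho)}$, and let $u_w$ be the
component of $w\rho-\rho$ in $\ho$. Thus
\begin{equation}\label{uw}
u_w=w'\bar{\bar\rho}-\bar{\bar\rho}+h^\vee\alpha\qquad\text{for } w=t_\alpha w'.
\end{equation}
Since $w\rho-\rho$ has level zero and $(w\rho|w\rho)=(\rho|\rho)$, we have
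$2(\rho|w\rho-\rho)+|u_w|^2=0$. Hence, for $s,b\in\R$ and $z\in\ho$,
\begin{equation}\label{gw}
g_w(s\rho+z+b\delta)=\exp\Bigl((u_w|z)-\frac s2|u_w|^2\Bigr).
\end{equation}
By \eqref{uw} and \eqref{gw}, $\sum_w g_w$ is a finite sum of Gaussian series over $M$,
and converges locally uniformly on the half-space of positive level. On this half-space
we can therefore define a continuous function $\psi$, with $\psi(y)=\psi(\bar y)$, by
\begin{equation}\label{psi}
\psi(y)=\sum_{w\in W}\det(w)\,g_w(y)
=\prod_{\alpha\in\Delta_+}\bigl(1-e^{-(\alpha|y)}\bigr)^{\mult(\alpha)}.
\end{equation}
The second equality is \eqref{weylkac} for $\lambda=0$. The product shows that $\psi$
vanishes on the walls of $\mathcal C$, that $0<\psi\le1$ in the interior of $\mathcal C$,
and, by dominated convergence, that $\psi(y)\to1$ as $\min_i(y|\alpha_i)\to+\infty$.

\section{A random walk and a Markov chain on the weights}\label{chains}

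From now on we fix $\omega\in P_+$ of level $h^\vee$, a point $x\in\hb$ in the interior
of $\mathcal C$, and weights $x_n\in P_+$ such that $\bar x_n/n\to x$. Let
$(\Lambda^n(k))_{k\ge0}$ be the Markov chain with kernel \eqref{kernel} started at $x_n$.
Let $(X^n(k))_{k\ge0}$ be the random walk started at $x_n$ whose steps have the law
\[
\mu_n(\beta)=\frac{m_\omega(\beta)\,e^{(\beta|\rho)/n}}{\ch_\omega(\rho/n)}.
\]

The following inequality is classical in finite type \cite{Kostant,PRV}, and for
Kac--Moody algebras it is also a consequence of Littelmann's rule \cite{Littelmann}. We
give a direct proof.

\begin{lem}\label{mult}
For $\lambda,\beta\in P_+$, we have $M_\lambda(\beta)\le m_\omega(\beta-\lambda)$.
\end{lem}

\begin{proof}
Let $N=V(\lambda)\otimes V(\omega)$ and $N'=N/\sum_if_iN$. Each irreducible summand of
$N$ contributes to $N'$ exactly its highest weight line, so
$\dim N'_\beta=M_\lambda(\beta)$. In $N'$ we have $f_iv\otimes v'=-v\otimes f_iv'$. As
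$V(\lambda)$ is spanned by the vectors $f_{i_1}\cdots f_{i_r}v_\lambda$, the space
$v_\lambda\otimes V(\omega)$ maps onto $N'$. This map preserves weights, so
$v_\lambda\otimes V(\omega)_{\beta-\lambda}$ maps onto $N'_\beta$.
\end{proof}

For $\lambda\in P_+$, put $\psi_n(\lambda)=\psi((\lambda+\rho)/n)$, which is positive.
The next proposition can be compared with the exact formulas of \cite{LLP} and
\cite[Section 5]{DH}, in which the walk is replaced by a random Littelmann path.

\begin{prop}\label{domination}
For every $k\ge0$ and every nonnegative function $F$ on $P_+^{k+1}$,
\[
\E\bigl[F(\Lambda^n(0),\dots,\Lambda^n(k))\bigr]\le
\E\Bigl[F(X^n(0),\dots,X^n(k))\,\frac{\psi_n(X^n(k))}{\psi_n(x_n)}\,;\,G\Bigr],
\]
where $G$ is the event that $X^n(0),\dots,X^n(k)$ all lie in $P_+$.
\end{prop}

\begin{proof}
Since $(w(\lambda+\rho)-\rho|\rho)=(\lambda|\rho)+(\lambda+\rho|w^{-1}\rho-\rho)$,
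formula \eqref{weylkac} at $y=\rho/n$ becomes
$\ch_\lambda(\rho/n)\,\psi(\rho/n)=e^{(\lambda|\rho)/n}\psi_n(\lambda)$. With
Lemma~\ref{mult}, this gives, for $\lambda,\beta\in P_+$,
\[
Q_n(\lambda,\beta)=\frac{\psi_n(\beta)}{\psi_n(\lambda)}\,
\frac{M_\lambda(\beta)\,e^{(\beta-\lambda|\rho)/n}}{\ch_\omega(\rho/n)}
\le\frac{\psi_n(\beta)}{\psi_n(\lambda)}\,\mu_n(\beta-\lambda).
\]
Multiply these inequalities along a path in $P_+$ and sum over the paths. The ratios
telescope.
\end{proof}

\section{Scaling limit of the random walk}\label{walk}

Let $(B_t)_{t\ge0}$ be a standard Brownian motion in $\ho$ started at $0$. A step $\xi$
of $X^n$ has level $h^\vee$, so we can write
\[
\bar\xi/n=\rho/n+\zeta_n,\qquad \zeta_n\in\ho.
\]

\begin{lem}\label{moments}
For every $u\in h^\vee M$, we have $\E\,e^{(u|\zeta_n)}=\E\,e^{(u|B_{1/n})}$.
\end{lem}

\begin{proof}
For $w\in W$, the invariance of the multiplicities $m_\omega$ gives
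\[
\E\,g_w(\xi/n)=\frac{\ch_\omega(w\rho/n)}{\ch_\omega(\rho/n)}=1.
\]
By \eqref{gw}, this means that $\E\,e^{(u_w|\zeta_n)}=e^{|u_w|^2/2n}$. Take $w=t_\alpha$,
for which $u_w=h^\vee\alpha$.
\end{proof}

Convergence of processes will mean convergence in law in the Skorokhod space
$D([0,\infty))$. When the limit is continuous, this is equivalent to convergence in
$D([0,t])$ for every $t>0$, and it implies convergence of the finite-dimensional
distributions \cite[Section 16]{Billingsley}. We use Skorokhod's form of Donsker's theorem
\cite[Theorem 16.14]{Kallenberg}: \emph{if $S^n$ are random walks started at $0$, each
with independent identically distributed steps, and if $S^n(n)$ converges in law to
$B_1$, then $(S^n([nt]))_{t\ge0}$ converges to $B$.}

The next proposition is \cite[Proposition 5.1]{D2}. The proof given here is a moment
comparison in the manner of Lindeberg, made in exponential coordinates.

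\begin{prop}\label{donsker}
The processes $(\frac1n\bar X^n([nt]))_{t\ge0}$ converge to $(x+t\rho+B_t)_{t\ge0}$.
\end{prop}

\begin{proof}
We have $\frac1n\bar X^n(k)=\frac1n\bar x_n+\frac kn\rho+S^n(k)$, where $S^n$ is a random
walk with steps distributed as $\zeta_n$. So it suffices to show that $S^n(n)$ converges
in law to $B_1$.

Choose a basis $b_1,\dots,b_l$ of the lattice $h^\vee M$ and put
\[
\Phi(z)=\bigl(e^{(b_1|z)}-1,\dots,e^{(b_l|z)}-1\bigr).
\]
This is a smooth diffeomorphism from $\ho$ onto $(-1,\infty)^l$, with $\Phi(0)=0$. Every
polynomial in $\Phi(z)$ is a linear combination of functions $e^{(u|z)}$ with
$u\in h^\vee M$. By Lemma~\ref{moments}, the vectors $\Phi(\zeta_n)$ and $\Phi(B_{1/n})$
therefore have the same joint moments. In particular, as $|e^r-1|\le|r|e^{|r|}$ and
$B_{1/n}$ has the law of $B_1/\sqrt n$,
\[
\E|\Phi(\zeta_n)|^4=\E|\Phi(B_{1/n})|^4=O(n^{-2}).
\]
Fix $\theta\in\ho$, let $f(z)=e^{i(\theta|z)}$, and let $p$ be the Taylor polynomial of
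order three of $f\circ\Phi^{-1}$ at $0$. There is a constant $C$ such that
\[
|f(z)-p(\Phi(z))|\le C\,|\Phi(z)|^4\qquad\text{for all } z\in\ho.
\]
Indeed, this is Taylor's formula when $|\Phi(z)|\le1/2$, and it holds elsewhere because
$f$ is bounded and $p$ has degree at most three. Since
$\E\,p(\Phi(\zeta_n))=\E\,p(\Phi(B_{1/n}))$, we obtain
\[
\E\,e^{i(\theta|\zeta_n)}=\E\,e^{i(\theta|B_{1/n})}+O(n^{-2})
=e^{-|\theta|^2/2n}+O(n^{-2}).
\]
Taking $n$-th powers gives $\E\,e^{i(\theta|S^n(n))}\to e^{-|\theta|^2/2}$.
\end{proof}

\section{The conditioned space-time Brownian motion}\label{brownian}

For $y\in\hb$, let $\P^\rho_y$ be the law of the space-time Brownian motion
$X_t=y+t\rho+B_t$, and let $\E^\rho_y$ be the corresponding expectation. The level of
$X_t$ is $(y|\delta)+th^\vee$. Put
\[
T=\inf\{t\ge0:\ X_t\notin\mathcal C\}.
\]
The following formula is \cite[Proposition 6.1]{D2}. The martingale in the proof is the
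one used there, and we sum it term by term as in \cite[Section 4]{D1}.

\begin{prop}\label{survival}
If $y\in\hb\cap\mathcal C$ has positive level, then $\P^\rho_y(T=\infty)=\psi(y)$.
\end{prop}

\begin{proof}
By \eqref{gw}, $g_w(X_t)=g_w(y)\exp((u_w|B_t)-t|u_w|^2/2)$ is a positive martingale. As
$\sum_wg_w(y)<\infty$, the series defining $\psi(X_t)$ converges in $L^1$. So $\psi(X_t)$
is a martingale, and it is continuous. Since $\psi$ vanishes on the walls, optional
stopping at $t\wedge T$ gives
\[
\psi(y)=\E^\rho_y\bigl[\psi(X_t)\,1_{\{T\ge t\}}\bigr].
\]
The integrand lies in $[0,1]$. Almost surely $X_t/t\to\rho$, so that
$(X_t|\alpha_i)\to+\infty$ for each $i$, and $\psi(X_t)\to1$. Letting $t\to\infty$ proves
the claim.
\end{proof}

In particular $\P^\rho_x(T=\infty)>0$, because $x$ is in the interior of $\mathcal C$.

\begin{defn}
The space-time Brownian motion conditioned to remain in $\mathcal C$ is the process $X$
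under the probability $\Q^\rho_x=\P^\rho_x(\,\cdot\mid T=\infty)$.
\end{defn}

By the Markov property and Proposition~\ref{survival}, every bounded measurable
functional $F$ of the path up to time $t$ satisfies
\begin{equation}\label{doob}
\E_{\Q^\rho_x}[F(X)]=\frac1{\psi(x)}\,
\E^\rho_x\bigl[F(X)\,\psi(X_t)\,1_{\{T\ge t\}}\bigr].
\end{equation}
Thus $\Q^\rho_x$ is the probability defined in \cite[Section 7]{D2}.

\section{Scaling limit of the Markov chain}\label{limit}

\begin{theo}[Defosseux \cite{D2}]\label{main}
Let $\mathfrak g$ be an affine Lie algebra and let $\omega\in P_+$ have level $h^\vee$.
Let $\Lambda^n$ be the Markov chain with kernel \eqref{kernel} started at $x_n\in P_+$,
and suppose that $\bar x_n/n$ converges to a point $x$ in the interior of $\mathcal C$.
Then $(\frac1n\bar\Lambda^n([nt]))_{t\ge0}$ converges in law, in $D([0,\infty),\hb)$, to
the process $(X_t)_{t\ge0}$ under $\Q^\rho_x$.
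\end{theo}

\begin{proof}
Fix $t>0$ and write $D=D([0,t],\hb)$. Define random elements of $D$ by
\[
Y^n_s=\frac{\bar\Lambda^n([ns])+\rho}{n},\qquad
Z^n_s=\frac{\bar X^n([ns])+\rho}{n},\qquad 0\le s\le t.
\]
The shift $\rho/n$ tends to zero. So we must show that $Y^n$ converges to $X$ under
$\Q^\rho_x$, and we know from Proposition~\ref{donsker} that $Z^n$ converges to $X$ under
$\P^\rho_x$.

Let $A$ be the set of paths $\gamma\in D$ which take their values in $\mathcal C$ and
whose endpoint $\gamma_t$ has level at least $th^\vee$. It is closed in $D$. Put
\[
H(\gamma)=\psi(\gamma_t)\ \text{ if }\gamma\in A,\qquad
H(\gamma)=0\ \text{ otherwise}.
\]
The function $H$ takes its values in $[0,1]$ and its restriction to $A$ is continuous, so
it is upper semicontinuous on $D$. If $X^n(0),\dots,X^n([nt])$ lie in $P_+$, then
$Z^n\in A$ and $H(Z^n)=\psi_n(X^n([nt]))$. Under $\P^\rho_x$, we have
$H(X)=\psi(X_t)1_{\{T\ge t\}}$.

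Let $F:D\to[0,1]$ be continuous. Proposition~\ref{domination} gives
\[
\E[F(Y^n)]\le\frac{\E[F(Z^n)H(Z^n)]}{\psi_n(x_n)}.
\]
Now $\psi_n(x_n)\to\psi(x)>0$, and $FH$ is bounded and upper semicontinuous. By the
portmanteau theorem and \eqref{doob},
\[
\limsup_{n\to\infty}\E[F(Y^n)]\le\frac{\E^\rho_x[F(X)H(X)]}{\psi(x)}
=\E_{\Q^\rho_x}[F(X)].
\]
Since $\Q^\rho_x$ is a probability, the same inequality for $1-F$ reads
\[
\liminf_{n\to\infty}\E[F(Y^n)]\ge\E_{\Q^\rho_x}[F(X)].
\]
Hence $\E[F(Y^n)]\to\E_{\Q^\rho_x}[F(X)]$, which proves the theorem.
\end{proof}

\end{document}
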